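\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\title{Operator spaces of non-trivial Fourier type \\ are superreflexive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}

\newcommand{\fin}{\hspace*{\fill} $\Box$ \vskip0.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\widehat{G}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ori}{\operatorname{or}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\maketitle

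\section*{Introduction}

A Banach space has Fourier type $p$, in the sense of Peetre
\cite{Pe}, when the Hausdorff-Young inequality of exponent $p$
holds for functions with values in that space. The standard
examples with $p>1$ arise by interpolation with a Hilbert space,
and they are uniformly convex. Nevertheless, the inequality does
not even force reflexivity. Bourgain \cite{B1} proved that every
B-convex Banach space satisfies a non-trivial Hausdorff-Young
inequality, and James \cite{J2} had constructed a B-convex space
which is not reflexive. Further examples are due to Pisier and Xu
\cite{PX}.

When the group $G$ is compact but not abelian, the Fourier
coefficients are matrices and the values have to be taken in an
operator space $E$. Garc\'{\i}a-Cuerva and Parcet \cite{GP1} say
that $E$ has Fourier type $p$ with respect to $G$ if the Fourier
transform is completely bounded from $L_E^p(G)$ to
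$\Le_E^{p'}(\G)$. They define Fourier cotype by means of the
inverse transform. The basic problem of their theory is to find out
what these inequalities say about the geometry of $E$. For $p=2$
there is a version of Kwapie\'n's theorem \cite{GP2}. For $p<2$,
the works of Parcet \cite{Pa} and of Junge and Parcet \cite{JP}
show that a non-trivial completely bounded type makes $S^2(E)$
B-convex and K-convex. In view of James' example, these conclusions
do not decide whether $E$ is reflexive. The main result of this
paper, Theorem \ref{Main}, is the following.

\begin{quote}
\emph{An operator space which has Fourier type $p>1$, or Fourier
cotype $p'<\infty$, with respect to some infinite compact group is
superreflexive. The same holds for an operator space with
non-trivial completely bounded Rademacher type, or with finite
completely bounded Rademacher cotype.}
\end{quote}

Thus a single completely bounded Hausdorff-Young inequality, with
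exponent as close to $1$ as we wish, yields an equivalent uniformly
convex norm. As far as we know, even reflexivity is new here, and
even for the circle group. It also follows that $S^s(E)$ is
superreflexive for $1<s<\infty$, and that $E$-valued
non-commutative martingales satisfy non-trivial type and cotype
inequalities.

The proof goes through a result on Banach spaces. We call
$(f_s(x_t))_{s,t}$ a coefficient matrix of a Banach space $X$ when
the $x_t$ and the $f_s$ are finitely many elements of the unit
balls of $X$ and $X^{\star}$. We first show that each of the
hypotheses above makes the coefficient matrices uniformly bounded
Schur multipliers on some Schatten class $S^r$ with $r \neq 2$. This
property was known for $\theta$-Hilbertian spaces, see Section 8 of
\cite{P2}. Then we prove in Theorem \ref{Banach} that \emph{every
Banach space with this property is superreflexive}. The usual
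witness of non-superreflexivity, the triangular matrix, is of no
help at this point, since the triangular projection is bounded on
$S^r$ for $1<r<\infty$. We use instead long alternating sums in the
bases of Brunel and Sucheston \cite{BS1,BS2}, and we move them by an
action of the free group on the line. Ramsey's theorem turns this
action into finite matrices. In the limit, a bound for Schur
multipliers becomes a bound for a certain Fourier multiplier on the
free group, which a direct computation rules out.

Two other conditions have recently been shown to imply
superreflexivity: non-trivial Markov type \cite{OA} and the
vector-valued Stein inequality \cite{vN}. We make no use of these
results. Let us also mention that bounds for Schur multipliers do
not pass in general to Fourier multipliers on the free group, as
Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'{\i}a and Wang \cite{GPPW}
have shown, see also \cite{Ar}. In our situation the passage is made
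possible by the order structure.

Section \ref{section1} collects the known results which we need. In
section \ref{section2} we go from Fourier cotype to Schur
multipliers. Section \ref{section3} contains the computation on the
free group and section \ref{section4} the finite models. The two
theorems are proved in section \ref{section5}, and section
\ref{section6} discusses their consequences and their limits.

\section{Operator spaces and superreflexive spaces}
\label{section1}

We keep the notation of \cite{GP1}. For scalar matrices,
$\|A\|_r$ is the Schatten norm, $\langle A,B \rangle =
\tr(AB^{\star})$, and $Z \circ A$ is the entrywise product.

\begin{itemize}
\item[(a)] \textbf{Vector-valued Schatten classes}. The following
facts are in Chapters 1 and 2 of \cite{P1}. Let $1 \le p < \infty$.
The $cb$ norm of $u: E_1 \to E_2$ is the supremum over $m$ of the
norms of its amplifications $S_m^p(E_1) \to S_m^p(E_2)$. For $y \in
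M_m(E)$,
\begin{equation} \label{Sup}
\|y\|_{M_m(E)} = \sup \big\{ \|\alpha y \beta\|_{S_m^p(E)}: \
\|\alpha\|_{2p}, \|\beta\|_{2p} \le 1 \big\}.
\end{equation}
We have $S_m^p(S_d^p(E)) = S_{md}^p(E)$, and $S_m^p$ commutes with
$L^p$ and with weighted $\ell^p$-sums. Finally, $\ell_n^p(E) =
[\ell_n^{\infty}(E), \ell_n^1(E)]_{1/p}$, and a map on
$\ell_n^1(E)$ is a complete contraction as soon as its restrictions
to the $n$ summands are.

\item[(b)] \textbf{Fourier type and cotype}. Let $G$ be a compact
group with Haar probability $\mu$. The norm of $\Le_E^p(\G)$ is
$$\|A\| = \Big( \sum_{\pi \in \G} d_{\pi}
\|A^{\pi}\|_{S_{d_{\pi}}^p(E)}^p \Big)^{1/p}.$$ Let $1<p \le 2$.
Then $E$ has \emph{Fourier type} $p$ if $f \mapsto (\int_G f(g)
\pi(g)^{\star} d\mu(g))_{\pi}$ is completely bounded from $L_E^p(G)$
to $\Le_E^{p'}(\G)$. It has \emph{Fourier cotype} $p'$ if $A \mapsto
\sum_{\pi} d_{\pi} \tr(A^{\pi} \pi(\cdot))$ is completely bounded
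from $\Le_E^p(\G)$ to $L_E^{p'}(G)$. The $cb$ norm of the latter map
is $\Co_{p'}^2(E,G)$. By Sections 5 and 6 of \cite{GP1}, $E$ has
Fourier type $p$ if and only if $E^{\star}$ has Fourier cotype $p'$.
Moreover, both properties pass from $E$ to $S^s(E)$ and
$\ell_n^s(E)$ for $p \le s \le p'$, with the same constants.

\item[(c)] \textbf{Rademacher type and cotype}. Let
$\varepsilon_1, \ldots, \varepsilon_n$ be the coordinates of $D_n =
\{-1,1\}^n$, with the uniform probability. We say that $E$ has
\emph{$cb$ Rademacher type} $p \in (1,2]$ if the maps $(x_j) \mapsto
\sum_j \varepsilon_j x_j$ from $\ell_n^p(E)$ to $L_E^1(D_n)$ have
uniformly bounded $cb$ norms. It has \emph{$cb$ Rademacher cotype}
$q \in [2,\infty)$ if the same holds for the maps $\sum_j
\varepsilon_j x_j \mapsto (x_j)$, from the corresponding subspace of
$L_E^{\infty}(D_n)$ to $\ell_n^q(E)$. Other exponents on $D_n$, such
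as those of \cite{GP2} and \cite{Pa}, give stronger conditions.
Taking adjoints, type $p$ for $E$ implies cotype $p'$ for
$E^{\star}$.

\item[(d)] \textbf{Superreflexivity}. A Banach space is
\emph{superreflexive} if all the spaces finitely representable in it
are reflexive. This depends only on the underlying real space, and
it holds for $X$ if and only if it holds for $X^{\star}$. By Enflo's
theorem \cite{En}, it is equivalent to the existence of an
equivalent uniformly convex norm.
\end{itemize}

We shall also use the following theorem from \cite{BS1,BS2}. This
formulation can be found in Section 2.1 of \cite{OR}.

\begin{The}[Brunel and Sucheston] \label{ESA}
Let $X$ be a real Banach space which is not superreflexive. There
is a Banach space $Y$, finitely representable in $X$, with a
normalized basis $(e_i)_{i \ge 1}$ such that every finitely
supported real sequence $(a_i)$ satisfies the following.
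\begin{itemize}
\item[$1.$] \textbf{Invariance under spreading}. If $k_1<k_2<
\cdots$, then $\|\sum_i a_i e_{k_i}\| = \|\sum_i a_i e_i\|$.
\item[$2.$] \textbf{Subadditivity}. The norm of $\sum_i a_i e_i$
does not increase if $a_k e_k + a_{k+1} e_{k+1}$ is replaced by
$(a_k + a_{k+1}) e_k$.
\end{itemize}
\end{The}

\section{Fourier cotype and Schur multipliers}
\label{section2}

Throughout this section $2 \le q < \infty$ and $1/p + 1/q = 1$.

\subsection{Block cotype}

All our hypotheses will be used through one inequality.

\begin{Def}
\emph{An operator space $E$ has \textbf{block cotype} $q$ with
constant $K$ if $$\big\| (Q_1 y, \ldots, Q_n y)
\big\|_{M_{k,m}(\ell_n^q(E))} \le K \, \|y\|_{M_{k,m}(E)}$$ for all
$k,m,n \ge 1$, all $y \in M_{k,m}(E)$ and all pairwise orthogonal
projections $Q_1, \ldots, Q_n$ in $M_k$.}
\end{Def}

\begin{Lem} \label{Doubling}
For each infinite compact group $G$ there is a constant $c_G$ with
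the following property. Given $n \ge 1$, there exist $g_1, \ldots,
g_n \in G$ and a symmetric, conjugation invariant, open neighborhood
$U$ of the identity such that $\mu(U^2) \le c_G \, \mu(U)$ and the
sets $g_j U^2$ are pairwise disjoint.
\end{Lem}

\emph{Proof}. Suppose that some finite-dimensional unitary
representation of $G$ has infinite image $H$. Then $H$ is a compact
Lie group of dimension $k \ge 1$. Let $B_{\delta}$ be the open ball
of radius $\delta$ about the identity for a bi-invariant Riemannian
metric, and fix $n$ distinct points of $H$. We have $B_{\delta}^2
\subset B_{2\delta}$. For small $\delta$, the measure of
$B_{2\delta}$ is at most $2^{k+1}$ times that of $B_{\delta}$, and
its translates by the $n$ points are disjoint. We take for $U$ the
preimage of $B_{\delta}$.

Otherwise all finite-dimensional unitary representations have finite
image. As they separate the points of $G$, there is an open normal
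subgroup $U$ of index at least $n$, and $c_G = 1$ works. \fin

\begin{Pro} \label{Block}
Suppose that $E$ has $cb$ Rademacher cotype $q$, or Fourier cotype
$q$ with respect to an infinite compact group $G$. Then $E$ has
block cotype $q$.
\end{Pro}

\emph{Proof}. Adding zeros and normalizing, we may suppose that $y
\in M_m(E)$ has norm $1$. In the first case it suffices to note that
$\|\sum_j \varepsilon_j Q_j y\| \le 1$ for every choice of signs.

In the second case, take $U$ and $g_1, \ldots, g_n$ from Lemma
\ref{Doubling} and put $\psi = 1_U / \mu(U)$. Since $\psi$ is
central and symmetric, $\widehat{\psi}(\pi) = c_{\pi} I$ with $-1
\le c_{\pi} \le 1$. Define
$$A^{\pi} = c_{\pi}^2 \sum_{j=1}^n Q_j y \otimes \pi(g_j)^{\star} =
c_{\pi}^2 \Big( \sum_{j=1}^n Q_j \otimes \pi(g_j)^{\star} \Big) (y
\otimes I).$$ The norm of $A^{\pi}$ in $M_{m d_{\pi}}(E)$ is at most
$c_{\pi}^2$. If $\|\alpha\|_{2p}, \|\beta\|_{2p} \le 1$, then
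(\ref{Sup}) and Plancherel's theorem give
$$\sum_{\pi} d_{\pi} \big\| (\alpha \otimes I) A^{\pi} (\beta
\otimes I) \big\|_{S_{m d_{\pi}}^p(E)}^p \le \sum_{\pi} d_{\pi}^2
|c_{\pi}|^{2p} \le \sum_{\pi} d_{\pi}^2 c_{\pi}^2 =
\frac{1}{\mu(U)}.$$ By (\ref{Sup}) again, $A$ has norm at most
$\mu(U)^{-1/p}$ in $M_m(\Le_E^p(\G))$. Its inverse Fourier transform
is $$f(g) = \sum_{j=1}^n (\psi * \psi)(g_j^{-1} g) \, Q_j y.$$ The
function $\psi * \psi$ has integral $1$ and vanishes off $U^2$.
Hence the map $$h \in L_E^q(G) \longmapsto \Big( \int_{g_j U^2} h \,
d\mu \Big)_{j \le n} \in \ell_n^q(E)$$ sends $f$ to $(Q_1 y, \ldots,
Q_n y)$. Its $cb$ norm is at most $\mu(U^2)^{1/p}$, by H\"older's
inequality for $S_m^q(E)$-valued functions. We obtain block cotype
$q$ with $K = c_G^{1/p} \, \Co_q^2(E,G)$. \fin

\subsection{Coefficient matrices}

\begin{Def}
\emph{Let $1 \le r \le \infty$. A Banach space $X$ has
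\textbf{property} $(M_r)$ if there is a constant $C$ such that $\|Z
\circ A\|_r \le C \|A\|_r$ for every coefficient matrix $Z$ of $X$
and every complex matrix $A$ of the same shape.}
\end{Def}

In the next two lemmas $E$ has block cotype $q$ with constant $K$.

\begin{Lem} \label{Blocks}
Let $Z \in M_{nd,m}$ be a coefficient matrix of $E$ and let $A,B \in
M_{nd,m}$. Split each of these matrices into $n$ blocks $Z_j, A_j,
B_j \in M_{d,m}$. Assume that $\|B\|_{\infty} \le 1$, that
$\|A_j\|_{\infty} \le 1$ for all $j$, and that $AP = A$ for some
orthogonal projection $P$ of rank at most $d$. Then $$|\langle Z
\circ A, B \rangle| \le K \, n^{1 - 1/(2q)} d.$$
\end{Lem}

\emph{Proof}. Write $Z_j = (f_{j,i}(x_t))_{i \le d, \, t \le m}$.
The maps $$u_j: E \to M_{d,m}, \qquad u_j(x) = \diag \big(
f_{j,1}(x), \ldots, f_{j,d}(x) \big) A_j$$ are complete
contractions. Let $u$ send $(z_1, \ldots, z_n) \in E^n$ to the
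column with blocks $u_j(z_j)$. Its $cb$ norm is at most $\sqrt{n}$
on $\ell_n^{\infty}(E)$ and at most $1$ on $\ell_n^1(E)$. So it is
at most $n^{1/(2p)}$ on $\ell_n^q(E)$.

Let $y = \overline{B} \diag(x_1, \ldots, x_m)$, which lies in the
unit ball of $M_{nd,m}(E)$, and let $Q_j \in M_{nd}$ be the
projection onto the $j$-th block of coordinates. We apply $u$ to
$(Q_1 y, \ldots, Q_n y)$. It follows that the column formed by the
operators $$\Theta_j = \sum_{t=1}^m u_j(x_t) \otimes Q_j
\overline{B} e_{tt} \qquad (1 \le j \le n)$$ has norm at most $K
n^{1/(2p)}$. Identify tensors with matrices, so that $a \otimes b$
acts by $W \mapsto a W b^{T}$. Since $A_j P = A_j$, we get $\Theta_j
(P) = (Z_j \circ A_j) B^{\star} Q_j$. Therefore $$\sum_{j=1}^n
\|(Z_j \circ A_j) B_j^{\star}\|_2^2 \le K^2 n^{1/p} \|P\|_2^2 \le
K^2 n^{1/p} d.$$ Now $\langle Z \circ A, B \rangle$ is the sum of
the $nd$ diagonal entries of the matrices $(Z_j \circ A_j)
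B_j^{\star}$. The Cauchy-Schwarz inequality bounds it by $K n^{1/2 +
1/(2p)} d$, as required. \fin

We now remove the block structure by sampling rows at random, in the
manner of Maurey's empirical method.

\begin{Lem} \label{Ranks}
Let $Z$ be a coefficient matrix of $E$. Let $A$ and $B$ be
contractions of the same shape as $Z$, one of rank at most $d$ and
the other of rank at most $nd$. Then $$|\langle Z \circ A, B
\rangle| \le (K+7) \, n^{1/2 - 1/(6q)} d.$$
\end{Lem}

\emph{Proof}. Since $\langle Z \circ A, B \rangle = \langle Z \circ
\overline{B}, \overline{A} \rangle$, we may assume that $A$ has rank
at most $d$ and $B$ has rank at most $nd$. Let $P$ be an orthogonal
projection of rank at most $d$ with $AP = A$.

\vskip5pt

\emph{Step} 1. Let $z_s, a_s, b_s$ be the rows of $Z, A, B$, and let
$|\cdot|$ be the Euclidean norm. As $\|A\|_2^2 \le d$ and
$\|B\|_2^2 \le nd$, there is a probability $w$ on the set of row
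indices with $$w_s \ge \frac{|a_s|^2}{2d} + \frac{|b_s|^2}{2nd}.$$
Choose $nd$ independent indices with law $w$. Let $\widetilde{Z},
\widetilde{A}, \widetilde{B}$ be the matrices with $nd$ rows $$z_s,
\qquad \frac{a_s}{\sqrt{d \, w_s}}, \qquad \frac{b_s}{\sqrt{nd \,
w_s}},$$ where $s$ runs through the chosen indices. Then
$\widetilde{Z}$ is a coefficient matrix of $E$, $\widetilde{A} P =
\widetilde{A}$, and
\begin{equation} \label{Mean}
\E \, \langle \widetilde{Z} \circ \widetilde{A}, \widetilde{B}
\rangle = \sqrt{n} \, \langle Z \circ A, B \rangle.
\end{equation}
The rows of $\widetilde{A}$ and $\widetilde{B}$ have norm at most
$\sqrt{2}$, so that $\|\widetilde{A}\|_2, \|\widetilde{B}\|_2 \le
\sqrt{2nd}$. Split $\widetilde{A}$ into $n$ blocks $\widetilde{A}_j$
of $d$ rows. A matrix $W$ with rows $\xi_i$ satisfies $\|W\|_4^4 =
\sum_{i,i'} |\langle \xi_i, \xi_{i'} \rangle|^2$. Separating the
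terms with $i = i'$ and using independence for the others, we find
\begin{equation} \label{Fourth}
\E \|\widetilde{A}_j\|_4^4 \le 4d + \|A\|_4^4 \le 5d, \qquad \E
\|\widetilde{B}\|_4^4 \le 4nd + \|B\|_4^4 \le 5nd.
\end{equation}

\emph{Step} 2. Fix $M>0$. Let $A_j'$ and $B'$ be obtained from the
singular value decompositions of $\widetilde{A}_j$ and
$\widetilde{B}$ by deleting the singular values larger than $M$. Let
$A'$ be the matrix with blocks $A_j'$. Each $A_j'$ is
$\widetilde{A}_j$ multiplied on the left by a projection, so $A'P =
A'$ and $\|A'\|_2 \le \sqrt{2nd}$. By (\ref{Fourth}), $$\E
\|\widetilde{A} - A'\|_2^2 \le 5nd/M^2, \qquad \E \|\widetilde{B} -
B'\|_2^2 \le 5nd/M^2.$$ We write $$\langle \widetilde{Z} \circ
\widetilde{A}, \widetilde{B} \rangle = \langle \widetilde{Z} \circ
A', B' \rangle + \langle \widetilde{Z} \circ (\widetilde{A} - A'),
\widetilde{B} \rangle + \langle \widetilde{Z} \circ A',
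\widetilde{B} - B' \rangle.$$ The first term is estimated by Lemma
\ref{Blocks}, applied to $A'/M$ and $B'/M$. For the other two we use
that the entries of $\widetilde{Z}$ have modulus at most $1$. Then
(\ref{Mean}) yields $$\sqrt{n} \, |\langle Z \circ A, B \rangle| \le
nd \, \big( K M^2 n^{-1/(2q)} + 2 \sqrt{10} / M \big),$$ and we
choose $M = n^{1/(6q)}$. \fin

\begin{The} \label{Schur}
An operator space with block cotype $q$ has property $(M_r)$
whenever $|1/2 - 1/r| < 1/(6q)$.
\end{The}

\emph{Proof}. Grouping the singular values of $A$ with indices in
$[2^k, 2^{k+1})$, we write $A = \sum_{k \ge 0} \alpha_k A_{(k)}$.
Here $\alpha_k$ is the $2^k$-th singular value and $A_{(k)}$ is a
contraction of rank at most $2^k$. We have $\sum_k 2^k \alpha_k^r
\le 2 \|A\|_r^r$. Decompose $B = \sum_l \beta_l B_{(l)}$ in the same
way, and let $\delta = 1/(6q) - |1/2 - 1/r| > 0$. For a coefficient
matrix $Z$, Lemma \ref{Ranks} gives
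\begin{eqnarray*}
|\langle Z \circ A, B \rangle| & \le & (K+7) \sum_{k,l} \alpha_k
\beta_l \, 2^{(k+l)/2} \, 2^{-|k-l|/(6q)} \\ & \le & (K+7)
\sum_{k,l} (2^{k/r} \alpha_k) (2^{l/r'} \beta_l) \, 2^{-\delta
|k-l|}.
\end{eqnarray*}
By Young's convolution inequality this is at most $C(K,\delta)
\|A\|_r \|B\|_{r'}$. \fin

\section{A sign function on the free group}
\label{section3}

Let $\F$ be the free group on $a,b$, with identity $\e$ and word
length $|\cdot|$. We call $a, b, a^{-1}, b^{-1}$ the letters. For a
finite sum $\xi = \sum_g \xi(g) \lambda(g)$ in the left regular
representation, put $\tau(\xi) = \xi(\e)$ and $\|\xi\|_r =
\tau(|\xi|^r)^{1/r}$.

Choose four disjoint, non-degenerate closed intervals $\Delta_s
\subset (0,1)$, one for each letter $s$, and regard them as arcs of
$\R/\Z$. Let each $s \in \{a,b\}$ act on $\R/\Z$ by an orientation
preserving homeomorphism which maps the complement of the interior
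of $\Delta_{s^{-1}}$ onto $\Delta_s$. The same property then holds
for all four letters. We lift $a$ and $b$ to increasing
homeomorphisms of $\R$ commuting with $t \mapsto t+1$. This defines
an action of $\F$ on $\R$. By induction on the length,
\begin{equation} \label{PingPong}
g0 \in \Delta_s + \Z \quad \mbox{if the reduced word $g$ begins with
the letter $s$}.
\end{equation}
In particular the points $g0$ are distinct modulo $1$. We define
$$\varphi(g) = (-1)^{\lfloor g0 \rfloor}.$$

For three distinct points of $\R/\Z$, or three disjoint arcs, let
$\ori(\cdot, \cdot, \cdot)$ be $1$ if they are in positive cyclic
order and $-1$ otherwise. This function is alternating and invariant
under $\F$.

\begin{Lem} \label{Signs}
The function $\varphi$ has the following properties.
\begin{itemize}
\item[$1.$] $\varphi(g^{-1}) = - \varphi(g)$ for $g \neq \e$.
\item[$2.$] Let $w = w_1 \cdots w_m$ be reduced and let $0<k<m$. If
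the reduced word $u$ begins with $w_1 \cdots w_k s$, where $s \neq
w_{k+1}$, then $$\varphi(u) \, \varphi(u^{-1} w) = \varphi(w) \,
\ori \big( \Delta_{w_k^{-1}}, \Delta_s, \Delta_{w_{k+1}} \big).$$
\end{itemize}
\end{Lem}

\emph{Proof}. For $i \in \Z$, the inequalities $i \le u^{-1} w0 <
i+1$ are equivalent to $u0 + i \le w0 < u0 + i + 1$. Hence
$\varphi(u^{-1} w) = (-1)^{\lfloor w0 - u0 \rfloor}$ for all $u,w$.
The first assertion is the case $w = \e$. Next, $\lfloor w0 - u0
\rfloor$ equals $\lfloor w0 \rfloor - \lfloor u0 \rfloor$ if the
fractional part of $u0$ is smaller than that of $w0$, and it is one
unit less if it is larger. So, for distinct $\e, u, w$,
$$\varphi(u) \, \varphi(u^{-1} w) = \varphi(w) \, \ori(0, u0, w0).$$
To get the second assertion, apply $(w_1 \cdots w_k)^{-1}$ to these
three points and use (\ref{PingPong}). \fin

The next estimate says that $\varphi$ is not a Fourier multiplier on
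$L^r$. It is an instance of the phenomenon found in \cite{GPPW}, and
it is only a tool here. Related sign symbols on $SL_2(\R)$ are
studied locally in \cite{PST}.

\begin{Pro} \label{Free}
Let $2<r<4$ and define $$R_n = \sum_{1 \le |g| \le n} 3^{-|g|/2}
\lambda(g), \qquad T_n = \sum_{1 \le |g| \le n} \varphi(g) \,
3^{-|g|/2} \lambda(g).$$ There is $c>0$ such that $\|R_n\|_r \ge c
\, n^{1/2 - 1/r} \|T_n\|_r$ for all $n \ge 8$.
\end{Pro}

\emph{Proof}. The symbols $\lesssim$ and $\gtrsim$ hide constants
independent of $n$. There are $4 \cdot 3^{m-1}$ words of length $m
\ge 1$, so $\|T_n\|_2^2 = 4n/3$.

\vskip5pt

\emph{Step} 1. We compute the squares. Fix a reduced word $w = w_1
\cdots w_m$ with $1 \le m \le 2n$, and consider $T_n^2(w) = \sum_u
T_n(u) T_n(u^{-1} w)$. Let $k$ be the length of the longest common
initial segment of $u$ and $w$, and put $|u| = k+l$. Then $|u^{-1}
w| = m-k+l$. The term indexed by $u$ is zero or has modulus
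$3^{-m/2-l}$, and it is zero if $l>n$.

There are $m+1$ words $u$ with $l=0$. For $k \in \{0,m\}$ and $l \ge
1$ there are $3^l$ words. All these terms together contribute at
most $(m+1+2n) \, 3^{-m/2} \le 5n \, 3^{-m/2}$. For $0<k<m$ and $l
\ge 1$, the $(k+1)$-th letter $s$ of $u$ is one of the two letters
different from $w_k^{-1}$ and $w_{k+1}$, and each choice leaves
$3^{l-1}$ words. The number of values of $l \ge 1$ giving non-zero
terms is $$\nu_{k,m} = \big( n - \max(k, m-k) \big)_+.$$ By Lemma
\ref{Signs},
\begin{equation} \label{Square}
3^{m/2} \, |T_n^2(w)| \le 5n + \frac{1}{3} \Big| \sum_{k=1}^{m-1}
\nu_{k,m} \, \sigma_k(w) \Big|,
\end{equation}
where $$\sigma_k(w) = \sum_{s \notin \{w_k^{-1}, w_{k+1}\}} \ori
\big( \Delta_{w_k^{-1}}, \Delta_s, \Delta_{w_{k+1}} \big).$$ For
$R_n$ all the terms are non-negative, and the same count gives
\begin{equation} \label{Radial}
3^{m/2} \, R_n^2(w) \ge \frac{2}{3} \sum_{k=1}^{m-1} \nu_{k,m}.
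\end{equation}

\emph{Step} 2. We estimate $T_n$ from above. Let $w$ be uniformly
distributed among the words of length $m$. Given $w_1, \ldots, w_k$,
the letter $w_{k+1}$ is uniform among the three letters other than
$w_k^{-1}$. The conditional mean of $\sigma_k$ is therefore one
third of the sum of $\ori(\Delta_{w_k^{-1}}, \Delta_s, \Delta_{s'})$
over the ordered pairs $s \neq s'$ of those three letters. This sum
vanishes because $\ori$ is alternating. Since $\sigma_k$ depends
only on $w_k$ and $w_{k+1}$, the $\sigma_k$ are martingale
differences. They are thus orthogonal, and $|\sigma_k| \le 2$. Now
(\ref{Square}) gives $$\sum_{|w|=m} |T_n^2(w)|^2 \lesssim n^2 + m
n^2 \lesssim n^3.$$ Moreover $T_n^{\star} = -T_n$ by Lemma
\ref{Signs}, and $|T_n^2(\e)| = 4n/3$. Summing over $m \le 2n$ we
get $\|T_n\|_4^4 = \|T_n^2\|_2^2 \lesssim n^4$. By H\"older's
inequality, $$\|T_n\|_r^r \le \big( \|T_n\|_2^2 \big)^{(4-r)/2}
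\big( \|T_n\|_4^4 \big)^{(r-2)/2} \lesssim n^{3r/2 - 2}.$$

\emph{Step} 3. We estimate $R_n$ from below. For $n/4 \le m \le n/2$
the right side of (\ref{Radial}) is at least $\frac{2}{3} (m-1)(n-m)
\gtrsim n^2$. As $R_n$ is self-adjoint, $\|R_n\|_4^4 =
\|R_n^2\|_2^2 \gtrsim n^5$. Haagerup's inequality \cite{H} states
that $\|\xi\|_{\infty} \le (k+1) \|\xi\|_2$ if $\xi$ is supported on
words of length $k$. It gives $\|R_n\|_{\infty} \lesssim n^2$, and
therefore $$\|R_n\|_r^r \ge \|R_n\|_4^4 \, \|R_n\|_{\infty}^{r-4}
\gtrsim n^{2r-3}.$$ Comparing with Step 2 we obtain the result. \fin

\section{Ordered finite models}
\label{section4}

We want to reproduce the action of $\F$ on $\R$ with finitely many
subsets of $\N$. Increasing will always mean strictly increasing. No
novelty is claimed for the first lemma, which combines Ramsey's
theorem with Day's convexity argument. For the link between Ramsey's
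theorem and invariance under increasing maps, see Pestov \cite{Pes}.

\begin{Lem} \label{Ramsey}
Let $\Omega \subset \R$ be finite and let $\eta>0$. There is a
non-empty finite family $(\omega_v)_{v \in W}$ of increasing maps
$\Omega \to \N$ with the following property. If $I,J \subset \Omega$
have the same cardinality and $v$ is uniform on $W$, then the laws
of the random sets $\omega_v(I)$ and $\omega_v(J)$ are at $\ell^1$
distance less than $\eta$.
\end{Lem}

\emph{Proof}. Let $\mathcal{P}$ be the set of such pairs $(I,J)$,
and let $\mathcal{S}$ be the set of finite subsets of $\N$. To each
increasing $\omega: \Omega \to \N$ we attach the vector $$\big(
\delta_{\omega(I)} - \delta_{\omega(J)} \big)_{(I,J) \in
\mathcal{P}} \in \ell^1(\mathcal{P} \times \mathcal{S}).$$ We claim
that $0$ is in the closed convex hull of these vectors. If not, the
Hahn-Banach theorem provides bounded functions $F_{I,J}: \mathcal{S}
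\to \R$ such that $$\sum_{(I,J) \in \mathcal{P}} \big(
F_{I,J}(\omega(I)) - F_{I,J}(\omega(J)) \big) \ge 1$$ for every
$\omega$. Applying Ramsey's theorem finitely many times, we find an
infinite set $H \subset \N$ such that each $F_{I,J}$ oscillates by
less than $1/|\mathcal{P}|$ on the subsets of $H$ with $|I|$
elements. Any $\omega$ with values in $H$ gives a contradiction.

So some convex combination, which may be taken with rational
weights, has norm less than $\eta$. We repeat each map a number of
times proportional to its weight. \fin

\begin{Pro} \label{Models}
For each $N \ge 1$ there exist a non-empty finite set $V$ with a
right action of $\F$, and increasing maps $\omega_v$ $(v \in V)$
from $\{gj: |g| \le N+1, \ 1 \le j \le 2N\} \subset \R$ to $\N$,
such that the following holds for $|g| \le N$.
\begin{itemize}
\item[$1.$] If $g \neq \e$, then $vg \neq v$ for all $v \in V$.
\item[$2.$] For all $v$ outside a set of at most $|V|/N$ points, we
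have $\omega_{vg}(j) = \omega_v(gj)$ for $j = 1, \ldots, 2N$.
\end{itemize}
\end{Pro}

\emph{Proof}. Put $\Omega_k = \{gj: |g| \le k, \ 1 \le j \le 2N\}$,
and apply Lemma \ref{Ramsey} to $\Omega_{N+1}$ with $\eta = N^{-2}$.
Let $s \in \{a,b\}$. The laws of $\omega_v(\Omega_N)$ and
$\omega_v(s \Omega_N)$ are $\eta$-close. Matching equal values, we
find a permutation $v \mapsto vs$ of $W$ such that
$\omega_{vs}(\Omega_N) = \omega_v(s \Omega_N)$ for all but $\eta
|W|$ points $v$. Two increasing maps on a finite set with the same
image coincide. Hence, for those $v$,
\begin{equation} \label{Letter}
\omega_{vs}(t) = \omega_v(st)
\end{equation}
for $t \in \Omega_N$. The two permutations define a right action of
$\F$ on $W$. Since $s \Omega_N \supset \Omega_{N-1}$, a change of
variables gives (\ref{Letter}) for $s^{-1}$ in place of $s$ and $t
\in \Omega_{N-1}$, again with at most $\eta |W|$ exceptions.

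For $g = s_1 \cdots s_k$ with $k \le N$, we apply (\ref{Letter})
successively to $s_k, \ldots, s_1$. All the arguments $s_{i+1}
\cdots s_k j$ lie in $\Omega_{N-1}$. This gives the second assertion
on $W$, with at most $N \eta |W|$ exceptions.

As $\F$ is residually finite, it has a finite quotient $\Gamma$ in
which no word with $1 \le |g| \le N$ is trivial. We take $V = W
\times \Gamma$ with the diagonal action, and $\omega_{(v,\gamma)} =
\omega_v$. \fin

\section{Superreflexivity}
\label{section5}

Let $Y$ and $(e_i)$ be as in Theorem \ref{ESA}. Given two subsets $I
= \{s_1 < \cdots < s_{2N}\}$ and $J = \{t_1 < \cdots < t_{2N}\}$ of
$\N$, we define $x_I \in Y$ and a functional $f_J$ by $$x_I =
\sum_{i=1}^{2N} (-1)^{i+1} e_{s_i}, \qquad f_J \Big( \sum_i a_i e_i
\Big) = \sum_{j=1}^{2N} (-1)^j \sum_{i \le t_j} a_i.$$ The sum of
the coefficients of $x_I$ up to the index $t$ is $1$ or $0$,
according as $\#\{i: s_i \le t\}$ is odd or even. Therefore
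\begin{equation} \label{Pairing}
- \frac{1}{N} f_J(x_I) = \frac{1}{2N} \sum_{j=1}^{2N} (-1)^{j +
\#\{i: \, s_i \le t_j\}}.
\end{equation}

\begin{Lem} \label{Norms}
There is a constant $C_Y$ such that $\|x_I\| \, \|f_J\| \le C_Y N$
for all $N \ge 1$ and all sets $I,J$ with $2N$ elements.
\end{Lem}

\emph{Proof}. Let $x = \sum_i a_i e_i$ be finitely supported with
$\|x\| \le 1$. By Theorem \ref{ESA}, replacing consecutive blocks of
coefficients by their sums does not increase the norm. Take two
blocks. Since $e_1$ and $e_2$ are linearly independent, we see that
the sum of the $a_i$ over any interval is bounded in modulus by a
constant $c$ depending only on $Y$. Next, collapse the coefficients
to the left and to the right of a given interval. This shows that
the restriction of $x$ to any interval has norm at most $C_0 =
1+2c$.

Let $b_j = \sum_{t_j < i \le t_{j+1}} a_i$ for $1 \le j \le 2N-1$,
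and let $z = \sum_j b_j e_j$. Then $\|z\| \le C_0$. Put $$\alpha =
\sum_{j \ \mathrm{odd}} b_j = f_J(x), \qquad \beta = \sum_{j \
\mathrm{even}} b_j,$$ so that $|\alpha + \beta| \le c$. We add the
$2N$ translates of $z$ by $0, 2, \ldots, 4N-2$ places, and restrict
the sum to the interval $I_0 = \{2N+1, \ldots, 4N\}$. The resulting
vector has norm at most $2N C_0^2$. Its coefficient at $i \in I_0$
is $\alpha$ if $i$ is odd and $\beta$ if $i$ is even. That is, it
equals $$\alpha \, x_{I_0} + (\alpha + \beta) \sum_{i \in I_0, \ i \
\mathrm{even}} e_i.$$ Hence $|f_J(x)| \, \|x_{I_0}\| \le (2 C_0^2 +
c) N$. Finally, $\|x_I\| = \|x_{I_0}\|$ by invariance under
spreading. \fin

\begin{The} \label{Banach}
A real or complex Banach space with property $(M_r)$ for some $r
\neq 2$ is superreflexive.
\end{The}

\emph{Proof}. A Schur multiplier has the same norm on $S^r$ and on
$S^{r'}$, and coefficient matrices act contractively on $S^2$. By
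interpolation we may assume $2<r<4$. If $X$ is complex, a
coefficient matrix of the underlying real space has the form $(Z +
\overline{Z})/2$ with $Z$ a coefficient matrix of $X$. The matrices
$Z$ and $\overline{Z}$ have the same multiplier norm, so we may also
assume that $X$ is real.

Suppose that $X$ is not superreflexive, and let $Y$ be given by
Theorem \ref{ESA}. Since $Y$ is finitely representable in $X$, the
Hahn-Banach theorem shows that $Y$ has $(M_r)$, say with constant
$C$.

\vskip5pt

\emph{Step} 1. Fix $N$, and take $V = V_N$ and $(\omega_v)$ from
Proposition \ref{Models}. Put $I_v = \omega_v(\{1, \ldots, 2N\})$
and $$Z_N(v,v') = - \frac{1}{N} f_{I_{v'}}(x_{I_v}) \qquad (v,v' \in
V).$$ We write $|||A||| = |V|^{-1/r} \|A\|_r$ for the normalized
Schatten norm. By Lemma \ref{Norms}, and because $\|x_{I_v}\|$ does
not depend on $v$, the transpose of $Z_N / C_Y$ is a coefficient
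matrix of $Y$. Thus
\begin{equation} \label{Bound}
|||Z_N \circ A||| \le C \, C_Y \, |||A|||
\end{equation}
for every $V \times V$ matrix $A$. By (\ref{Pairing}), the entries
of $Z_N$ have modulus at most $1$.

Let $|g| \le N$ and let $v$ satisfy the second assertion of
Proposition \ref{Models}. The $j$-th element of $I_{vg}$ is then
$\omega_v(gj) = \omega_v(g0 + j)$. As $\omega_v$ is increasing, the
number of elements of $I_v$ which do not exceed it is $$\#\{1 \le i
\le 2N: \ i \le g0 + j\}.$$ This equals $j + \lfloor g0 \rfloor$
except for at most $|\lfloor g0 \rfloor|$ values of $j$. So
(\ref{Pairing}) gives
\begin{equation} \label{Close}
|Z_N(v,vg) - \varphi(g)| \le |\lfloor g0 \rfloor| / N.
\end{equation}

\emph{Step} 2. The permutation matrices $\rho_N(g) = \sum_v
e_{v,vg}$ form a unitary representation of $\F$. For a finite sum
$\xi = \sum_g \xi(g) \lambda(g)$ we put $\rho_N(\xi) = \sum_g \xi(g)
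\rho_N(g)$. The trace of $\rho_N(g)$ vanishes for $1 \le |g| \le N$.
Hence each moment of $\rho_N(\xi)^{\star} \rho_N(\xi)$ for the
normalized trace is eventually equal to the corresponding moment of
$\xi^{\star} \xi$ for $\tau$. All the spectra involved lie in $[0,
(\sum_g |\xi(g)|)^2]$. Approximating $t^{r/2}$ by polynomials on
this interval, we get
\begin{equation} \label{Limit}
\lim_{N \to \infty} |||\rho_N(\xi)||| = \|\xi\|_r.
\end{equation}

\emph{Step} 3. The matrix $Z_N \circ \rho_N(g)$ is the product of
the diagonal matrix with entries $Z_N(v,vg)$ and the unitary
$\rho_N(g)$. Inequality (\ref{Close}) holds outside a proportion
$1/N$ of the points. So, for $|g| \le N$, $$|||Z_N \circ \rho_N(g) -
\varphi(g) \rho_N(g)||| \le |\lfloor g0 \rfloor| / N + 2 N^{-1/r}.$$
Now fix $n$, and let $R_n$ and $T_n$ be as in Proposition
\ref{Free}. Since $\varphi^2 = 1$, linearity shows that $|||Z_N
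\circ \rho_N(T_n) - \rho_N(R_n)|||$ tends to $0$ as $N \to \infty$.
From (\ref{Bound}) and (\ref{Limit}) we conclude that $$\|R_n\|_r
\le C \, C_Y \, \|T_n\|_r$$ for every $n$. This contradicts
Proposition \ref{Free}. \fin

\begin{The} \label{Main}
Let $E$ be an operator space and let $1<p \le 2$. Each of the
following conditions implies that $E$ is superreflexive.
\begin{itemize}
\item[$1.$] $E$ has Fourier type $p$ with respect to some infinite
compact group.
\item[$2.$] $E$ has Fourier cotype $p'$ with respect to some
infinite compact group.
\item[$3.$] $E$ has $cb$ Rademacher type $p$.
\item[$4.$] $E$ has $cb$ Rademacher cotype $p'$.
\end{itemize}
\end{The}

\emph{Proof}. Under conditions 2 and 4, $E$ has block cotype $p'$ by
Proposition \ref{Block}. By Theorem \ref{Schur} it has $(M_r)$ for
some $r \neq 2$, and Theorem \ref{Banach} applies. Under conditions
1 and 3, the dual $E^{\star}$ satisfies 2 and 4 respectively. So
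$E^{\star}$ is superreflexive, and then $E$ is too. \fin

\section{Consequences and examples}
\label{section6}

In this section $G$ is an infinite compact group. The conclusion of
Theorem \ref{Main} extends from $E$ to matrices with entries in $E$.

\begin{Cor} \label{Matrices}
If $E$ has Fourier type $p>1$ or Fourier cotype $p'<\infty$ with
respect to $G$, then $S^s(E)$ is superreflexive for all
$1<s<\infty$.
\end{Cor}

\emph{Proof}. The space $S^2(E)$ satisfies the same hypothesis as
$E$, so it has an equivalent uniformly convex norm. For $s \neq 2$,
$S^s(E)$ is a complex interpolation space between $S^2(E)$ and
either $S^1(E)$ or $S^{\infty}(E)$, see \cite{P1}. Such a space is
uniformly convex when one of the endpoints is, by \cite{CR}. \fin

In particular, the Hausdorff-Young inequality implies martingale
inequalities. This is false in the Banach space theory.

\begin{Cor}
Let $E$ be as in Corollary $\ref{Matrices}$ and let $1<s<\infty$.
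There are $1 < \alpha \le \beta < \infty$ and $C>0$ with the
following property. For every $m$, every $E$-valued martingale
difference sequence $(d_k)$ relative to the trace and to an
increasing family of unital $\star$-subalgebras of $M_m$ satisfies
$$\frac{1}{C} \Big( \sum_k \|d_k\|_{S_m^s(E)}^{\beta}
\Big)^{1/\beta} \le \Big\| \sum_k d_k \Big\|_{S_m^s(E)} \le C \Big(
\sum_k \|d_k\|_{S_m^s(E)}^{\alpha} \Big)^{1/\alpha}.$$
\end{Cor}

\emph{Proof}. A trace preserving conditional expectation on $M_m$ is
an average of unitary conjugations, so it is contractive on
$S_m^s(E)$. Hence the non-zero $d_k$ form a monotone basic sequence
in $S^s(E)$. By a theorem of James \cite{J1}, the monotone basic
sequences of a superreflexive space satisfy the stated inequalities,
with $\alpha$, $\beta$ and $C$ depending only on the space. \fin

\begin{Rem}
\emph{Complete boundedness is essential in Theorem \ref{Main}. The
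non-reflexive B-convex spaces of \cite{J2} and \cite{PX} satisfy a
non-trivial Hausdorff-Young inequality on the circle, by \cite{B1}.
By Theorem \ref{Main}, none of them is isomorphic to an operator
space of non-trivial Fourier type or cotype with respect to any
infinite compact group.}
\end{Rem}

\begin{Rem}
\emph{The conclusion cannot be improved to the UMD property. Let
$1<p<2$, $E_0 = \C$ and $E_{k+1} = \ell_2^p(\ell_2^{p'}(E_k))$. By
\cite{GP1} all these spaces have Fourier type $p$ with constant $1$,
and so does the completion of their increasing union. But their UMD
constants are unbounded, see Qiu \cite{Q}, whose construction refines
that of Bourgain \cite{B2}. Nor does Theorem \ref{Main} have a
converse: the row and column spaces are Hilbertian and have no
non-trivial completely bounded type \cite{Pa}.}
\end{Rem}

\begin{Rem}
\emph{An operator space $E$ is B-convex in the sense of \cite{Pa}
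and \cite{JP} when $S^2(E)$ is a B-convex Banach space. This is
strictly weaker than having non-trivial completely bounded type. Our
argument does not decide whether every such space is reflexive.}
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Ar} C. Arhancet, \emph{Radial Schur multipliers on trees
and quantitative Fourier-Schur separation}, arXiv:2610.30832.

\bibitem{B1} J. Bourgain, \emph{A Hausdorff-Young inequality for
B-convex Banach spaces}, Pacific J. Math. \textbf{101} (1982),
255--262.

\bibitem{B2} J. Bourgain, \emph{Some remarks on Banach spaces in
which martingale difference sequences are unconditional}, Ark. Mat.
\textbf{21} (1983), 163--168.

\bibitem{BS1} A. Brunel and L. Sucheston, \emph{On $J$-convexity and
some ergodic super-properties of Banach spaces}, Trans. Amer. Math.
Soc. \textbf{204} (1975), 79--90.

\bibitem{BS2} A. Brunel and L. Sucheston, \emph{Equal signs additive
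sequences in Banach spaces}, J. Funct. Anal. \textbf{21} (1976),
286--304.

\bibitem{CR} M. Cwikel and S. Reisner, \emph{Interpolation of
uniformly convex Banach spaces}, Proc. Amer. Math. Soc. \textbf{84}
(1982), 555--559.

\bibitem{En} P. Enflo, \emph{Banach spaces which can be given an
equivalent uniformly convex norm}, Israel J. Math. \textbf{13}
(1972), 281--288.

\bibitem{GP1} J. Garc\'{\i}a-Cuerva and J. Parcet,
\emph{Vector-valued Hausdorff-Young inequality on compact groups},
Proc. London Math. Soc. \textbf{88} (2004), 796--816;
arXiv:math/0312241. Section numbers refer to the arXiv version.

\bibitem{GP2} J. Garc\'{\i}a-Cuerva and J. Parcet, \emph{Quantized
orthonormal systems: a non-commutative Kwapie\'n theorem}, Studia
Math. \textbf{155} (2003), 273--294.

\bibitem{GPPW} A. Gonz\'alez-P\'erez, J. Parcet, J. P\'erez
Garc\'{\i}a and S. Wang, \emph{Radial Schur multipliers on trees and
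the failure of Fourier-Schur transference}, arXiv:2610.15881.

\bibitem{H} U. Haagerup, \emph{An example of a non nuclear
$C^*$-algebra, which has the metric approximation property}, Invent.
Math. \textbf{50} (1979), 279--293.

\bibitem{J1} R. C. James, \emph{Super-reflexive spaces with bases},
Pacific J. Math. \textbf{41} (1972), 409--419.

\bibitem{J2} R. C. James, \emph{A nonreflexive Banach space that is
uniformly nonoctahedral}, Israel J. Math. \textbf{18} (1974),
145--155.

\bibitem{JP} M. Junge and J. Parcet, \emph{The norm of sums of
independent noncommutative random variables in $L_p(\ell_1)$}, J.
Funct. Anal. \textbf{221} (2005), 366--406.

\bibitem{vN} J. van Neerven, \emph{Bourgain's vector-valued Stein
inequality implies superreflexivity}, arXiv:2611.21025.

\bibitem{OA} OpenAI, \emph{Nontrivial Markov type forces
superreflexivity}, preprint (2026), github.com/openai/math.

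\bibitem{OR} M. I. Ostrovskii and B. Randrianantoanina, \emph{A new
approach to low-distortion embeddings of finite metric spaces into
non-superreflexive Banach spaces}, J. Funct. Anal. \textbf{273}
(2017), 598--651; arXiv:1609.06618.

\bibitem{Pa} J. Parcet, \emph{B-convex operator spaces}, Proc.
Edinburgh Math. Soc. \textbf{46} (2003), 649--668.

\bibitem{PST} J. Parcet, M. de la Salle and E. Tablate, \emph{The
local geometry of idempotent Schur multipliers}, arXiv:2312.02895.

\bibitem{Pe} J. Peetre, \emph{Sur la transformation de Fourier des
fonctions \`a valeurs vectorielles}, Rend. Sem. Mat. Univ. Padova
\textbf{42} (1969), 15--26.

\bibitem{Pes} V. Pestov, \emph{On free actions, minimal flows, and a
problem by Ellis}, Trans. Amer. Math. Soc. \textbf{350} (1998),
4149--4165.

\bibitem{P1} G. Pisier, \emph{Non-commutative vector valued
$L_p$-spaces and completely $p$-summing maps}, Ast\'erisque
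\textbf{247} (1998).

\bibitem{P2} G. Pisier, \emph{Complex interpolation between Hilbert,
Banach and operator spaces}, Mem. Amer. Math. Soc. \textbf{208}
(2010), no. 978; arXiv:0802.0476.

\bibitem{PX} G. Pisier and Q. Xu, \emph{Random series in the real
interpolation spaces between the spaces $v_p$}, Lecture Notes in
Math. \textbf{1267}, Springer, 1987, 185--209.

\bibitem{Q} Y. Qiu, \emph{On the UMD constants for a class of
iterated $L_p(L_q)$ spaces}, J. Funct. Anal. \textbf{263} (2012),
2409--2429.

\end{thebibliography}

\end{document}
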